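\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}

\title{Calabi--Yau manifolds with many Fourier--Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a strict Calabi--Yau manifold of Picard number 2 can have arbitrarily many pairwise nonbirational Fourier--Mukai partners. The partners lie in one deformation family and have the same polarised integral Hodge structure, so the birational Torelli statement fails with unbounded multiplicity.

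The examples are anticanonical divisors in the blowup of a del Pezzo manifold of degree 1 at a torsion point of an elliptic curve, and the partners are obtained by replacing this point by its multiples. The proof identifies them with moduli spaces of sheaves on a genus 1 fibration, by computing how a Fourier--Mukai transform acts on the periods of a Halphen surface.

We also construct, for every prime $\ell\ge5$, a simply connected Calabi--Yau manifold which is derived equivalent to one with fundamental group $(\ZZ/\ell)^2$.
\end{abstract}

\section{Introduction}
Let $n\ge7$, and let $u_0,\dots,u_n,x,y$ be coordinates on $\PP(1^{n+1},2,3)$. For general forms $f_4,f_6$ of degrees 4 and 6, the hypersurface
\[
V=\{y^2=x^3+f_4(u_0,\dots,u_n)\,x+f_6(u_0,\dots,u_n)\}
\]
is a del Pezzo manifold of degree 1 and dimension $n+1$. It contains the elliptic curve $E=V\cap\{u_1=\dots=u_n=0\}$, with origin $o=(0:\dots:0:1:1)$. For $p\in E$, let $Q_p$ be the blowup of $V$ at $p$. We will study the anticanonical divisors of $Q_p$ when $p$ has order $n$.

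A smooth projective variety $X$ of dimension $\ge 3$ is a \emph{strict Calabi--Yau manifold} if it is simply connected, $\omega_X\cong\cO_X$, and $H^i(X,\cO_X)=0$ for $0<i<\dim X$. Our main result is:

\begin{thm}\label{thm:main}
Let $p\in E$ have order $n$, and let $X\subset Q_p$ be a general anticanonical divisor. For each $a\in(\ZZ/n)^\times$ there is an anticanonical divisor $X_a\subset Q_{ap}$, with $X_1=X$, such that the following hold.
\begin{enumerate}
\item The $X_a$ are strict Calabi--Yau $n$-folds of Picard number 2, and they are deformation equivalent as polarised varieties.
\item There are equivalences $D^b(X_a)\cong D^b(X)$.
\item If $a'\ne\pm a$, then $X_a$ and $X_{a'}$ are not birational.
\item If $n$ is odd, the polarised Hodge structures $H^n(X_a,\ZZ)/\mathrm{torsion}$ are all isomorphic.
\end{enumerate}
\end{thm}

Thus the Fourier--Mukai partners of $X$ fall into at least $\varphi(n)/2$ birational classes, where $\varphi$ is Euler's function. For odd $n$, these classes all lie in one fibre of the period map.

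Our second result shows that the primes at which the fundamental groups of derived equivalent Calabi--Yau manifolds can differ are also unbounded.

\begin{thm}\label{thm:pi1}
For every prime $\ell\ge5$ there is a strict Calabi--Yau manifold $X$ of dimension $2\ell-3$, with a free action of $\Gamma=(\ZZ/\ell)^2$, such that $D^b(X)\cong D^b(X/\Gamma)$.
\end{thm}

The dimension grows in both theorems. We do not know whether the number of partners is bounded among strict Calabi--Yau manifolds of a fixed dimension, or among those of Picard number 1.

\subsection{Proof of Theorem \ref{thm:main}}
The torsion condition on $p$ makes $|-K_{Q_p}|$ base point free, and gives $X$ a genus 1 fibration $X\to\PP^{n-1}$ with a multisection of degree $n$. In Proposition \ref{prop:geometry} we prove parts (1) and (3) for any sufficiently general divisors $X_a$. We also show there that $X_a$ has no other Calabi--Yau birational model.

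Let $b$ be an integer with $ab\equiv1 \pmod n$, and let $J^b(X)$ be the moduli space of stable sheaves compactifying the relative $\Pic^b$ of the fibration. Part (2) is proved in two steps:
\[
D^b(X)\ \overset{\text{Prop.\ \ref{prop:moduli}}}{\cong}\ D^b(J^b(X)),
\qquad\qquad
J^b(X)\ \overset{\text{Prop.\ \ref{prop:birational}}}{\dashrightarrow}\ X_a .
\]
The first step shows that $J^b(X)$ is smooth and derived equivalent to $X$, so that its canonical bundle is trivial. The main point is to bound the moduli of sheaves on the degenerate fibres, and we do this by placing each fibre in a smooth 3-fold.

The second step chooses $X_a$ and shows that it is birational to $J^b(X)$. Birationally, $Q_p$ is a family of Halphen surfaces over $\PP^{n-1}$, and we show that applying $J^b$ to the generic such surface replaces $p$ by $ap$. By uniqueness of the birational model we then have $J^b(X)\cong X_a$, which proves (2).

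Part (4) follows from (2) by Proposition \ref{prop:hodge}. Theorem \ref{thm:pi1} is proved in Section \ref{sec:pi1}, which is independent of the rest.

\subsection{Related works}
Our starting point was Rennemo's paper \cite{Ren}. As an application of homological projective duality for $\Sym^2\PP(V)$, it reproves Hosono and Takagi's equivalence \cite{HT} between two Calabi--Yau 3-folds, which are nonbirational because their fundamental groups are $\ZZ/2$ and the trivial group. The theorems above address how large such a set of partners can be, and how much the fundamental groups can differ.

Projective duality produces partners in pairs. Other examples are the Pfaffian--Grassmannian pair \cite{BC} and the recent pair of Kapustka, Rampazzo and Samal \cite{KRS}. Ottem and Rennemo \cite{OR}, and Borisov, C\u ald\u araru and Perry \cite{BCP}, found a pair of deformation equivalent partners, and so disproved the birational Torelli statement for Calabi--Yau 3-folds. Our deduction of (4) from (2) follows their use of topological K-theory. To our knowledge, it was not known whether the number of nonbirational partners of a strict Calabi--Yau manifold can be arbitrarily large, even with no condition on the Picard number.

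For other classes of varieties, large sets of partners were found by Oguiso for K3 surfaces \cite{Og}, by Uehara for rational elliptic surfaces with a multiple fibre \cite{Ue}, and by Lesieutre for blowups of $\PP^3$ \cite{Le}. Uehara's surfaces are the Halphen surfaces which appear in our proof; see \cite{CD} for their geometry. The idea of using the spaces $J^b$ to obtain nonbirational Calabi--Yau partners is due to C\u ald\u araru \cite{Ca}, in dimension 3. The moduli-theoretic method of Section \ref{sec:moduli} is that of Bridgeland and Maciocia \cite{BM} and Bridgeland, King and Reid \cite{BKR}.

A derived equivalence between a Calabi--Yau 3-fold and its free quotient by $(\ZZ/8)^2$ was proved by Bak \cite{Bak} and Schnell \cite{Sch}, using dual abelian fibrations. Theorem \ref{thm:pi1} also uses dual abelian fibrations. It is modelled on Ploog's treatment of Kummer varieties \cite{Pl} and on the $\mathrm{SL}/\mathrm{PGL}$ duality of Hausel and Thaddeus \cite{HaT}.

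\subsection{Conventions}
The ground field is $\CC$, except in Section \ref{sec:halphen}, where we also use a function field over $\CC$ and its algebraic closure. The latter is abstractly isomorphic to $\CC$, so results on complex varieties apply to it. We write $D^b$ for the bounded derived category of coherent sheaves. Functors between derived categories are derived.

\section{The anticanonical divisors}\label{sec:geometry}
Let $p\in E$ have order $n$ and let $Q=Q_p$. Let $G\cong\PP^n$ be the exceptional divisor, let $H$ be the pullback of $\cO_V(1)$, and put $h=H-G$. Since $\omega_V=\cO_V(-n)$, we have $-K_Q=nh$. The sections $u_1,\dots,u_n$ of $h$ cut out the strict transform of $E$ transversely. We denote this curve by $E$ as well, and note that
\[
h|_E=\cO_E(o-p)
\]
has order $n$. We call a divisor $X\in|nh|$ \emph{admissible} if it is disjoint from $E$, and both $X$ and $D=X\cap G$ are smooth.

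\begin{prop}\label{prop:geometry}
A general member of $|nh|$ is admissible. Let $X\subset Q_p$ be admissible.
\begin{enumerate}
\item $X$ is a strict Calabi--Yau manifold with $\Pic X=\ZZ h\oplus\ZZ H$.
\item Any birational map from $X$ to a smooth projective variety with trivial canonical bundle is an isomorphism.
\item Let $p'\in E$ have order $n$ and let $X'\subset Q_{p'}$ be admissible. Then $X$ and $X'$, polarised by $h+H$, are deformation equivalent. If they are birational, then $p'=\pm p$.
\end{enumerate}
\end{prop}
\begin{proof}
The first claim follows from Lemma \ref{lem:sections} and Bertini's theorem. By adjunction $\omega_X$ is trivial, and the sequence $0\to\omega_Q\to\cO_Q\to\cO_X\to0$ shows that $X$ is connected, with $H^i(\cO_X)=0$ for $0<i<n$. The rest of (1) is in Lemma \ref{lem:topology}, and (2) is Lemma \ref{lem:unique}. Given (2), part (3) follows from Lemmas \ref{lem:noniso} and \ref{lem:family}.
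\end{proof}

\subsection{The genus 1 fibration}
\begin{lemma}\label{lem:sections}
There is a section $s$ of $nh$ which vanishes nowhere on $E$, and
\[
H^0(Q,nh)=\CC[u_1,\dots,u_n]_n\oplus\CC s .
\]
In particular $|nh|$ is base point free.
\end{lemma}
\begin{proof}
Make a general linear change of $u_1,\dots,u_n$, and let $Q_j\subset Q$ be cut out by $u_1,\dots,u_j$. Then $Q_n=E$. For $j<n$, the variety $Q_j$ is the blowup of a smooth del Pezzo variety at a point, so $H^1(Q_j,\cO)=0$. For $0<i<n$ we have $H^*(E,ih)=0$. Using the sequences
\[
0\to\cO_{Q_j}((i-1)h)\xrightarrow{u_{j+1}}\cO_{Q_j}(ih)\to\cO_{Q_{j+1}}(ih)\to0,
\]
descending induction on $j$ and ascending induction on $i$ give $H^1(Q_j,ih)=0$ for $j<n$ and $0\le i<n$. Hence these sequences are exact on global sections for $1\le i\le n$. Taking for $s$ a lift of a trivialisation of $nh|_E$, the claim follows.
\end{proof}

Since $h$ and $H$ are nef and span $\Pic Q$, the class $h+H$ is ample. We get a morphism
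\[
\rho=(u_1:\dots:u_n:s):Q\to\PP(1^n,n),
\]
and $E$ is the preimage of the vertex $(0:\dots:0:1)$. The complement of the vertex is the total space $N$ of $\cO_{\PP^{n-1}}(n)$. The members of $|nh|$ disjoint from $E$ are the divisors $\{s=g\}$ with $g\in\CC[u_1,\dots,u_n]_n$, that is, the preimages of the sections of $N\to\PP^{n-1}$.

All fibres of $\rho$ have dimension 1. Indeed, a fibre meets $G$ in a finite set, because $h|_G$ is ample. A component of dimension $\ge2$ would therefore be disjoint from $G$, and then $H=h+G$ would be both ample and trivial on it. In particular $\rho$ is surjective, and it is flat over $N$.

For $u\in\PP^{n-1}$, substituting $(u_1,\dots,u_n)=wu$ defines a surface
\begin{equation}\label{eq:Su}
S_u=\{y^2=x^3+f_4(u_0,wu)\,x+f_6(u_0,wu)\}\subset\PP(1,1,2,3)
\end{equation}
contained in $V$. It is smooth along the ample anticanonical curve $E=\{w=0\}$, so it has at worst isolated hypersurface singularities. Let $R_u=\Bl_pS_u\subset Q$. Then $-K_{R_u}=E$, and $R_u\setminus E$ is the preimage of the fibre $N_u$ of $N$. The map $\rho$ restricts to the pencil
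\[
s/w^n:R_u\to\PP^1,
\]
whose fibre at $\infty$ is $nE$. For general $u$ the surface $R_u$ is smooth, and the proof of Lemma \ref{lem:sections} gives $h^0(R_u,nE)=2$. So the pencil has connected fibres of genus 1, and $R_u$ is a Halphen surface of index $n$.

It follows that an admissible $X$ has a flat genus 1 fibration
\[
\pi=(u_1:\dots:u_n):X\to\PP^{n-1},
\]
whose fibre over $u$ is a fibre of $R_u\to\PP^1$. The classes $h$ and $H$ have degrees $0$ and $n$ on the fibres.

\subsection{Topology and birational models}
Let $X$ be admissible and let $\overline X\subset V$ be its image. This is a weighted complete intersection of degrees 6 and $n$. The map $X\to\overline X$ contracts the degree $n$ hypersurface $D\subset\PP^n$ to $p$, and is an isomorphism elsewhere.

\begin{lemma}\label{lem:topology}
The variety $X$ is simply connected and $H^2(X,\ZZ)=\ZZ h\oplus\ZZ H$. If $n$ is odd and $i<n$, then $H^i(X,\ZZ)$ is torsion free, and it vanishes for odd $i$.
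\end{lemma}
\begin{proof}
The affine cone over $\overline X$ is a complete intersection of dimension $n+1$. By Hamm's theorem \cite{Ham}, which allows nonisolated singularities, its link is $(n-1)$-connected. Since $V$ avoids the singular points of $\PP(1^{n+1},2,3)$, the link is a principal circle bundle over $\overline X$. Hence $\overline X$ is simply connected, and $H^i(\overline X,\ZZ)=H^i(\CC\PP^\infty,\ZZ)$ for $i<n$.

As a topological space $\overline X=X/D$, and $D$ is simply connected, so $X$ is simply connected by van Kampen's theorem. The remaining claims follow from the Lefschetz theorem for $D\subset\PP^n$ and the exact sequences
\[
H^{i-1}(D,\ZZ)\to H^i(\overline X,\ZZ)\to H^i(X,\ZZ)\to H^i(D,\ZZ),\qquad i\ge2 .
\]
Here we use that $h|_D$ generates $H^2(D,\ZZ)$, and that for odd $n$ the cohomology of $D$ is torsion free and concentrated in even degrees.
\end{proof}

\begin{lemma}\label{lem:unique}
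If $Y$ is smooth and projective with $\omega_Y\cong\cO_Y$, then any birational map $X\dashrightarrow Y$ is an isomorphism.
\end{lemma}
\begin{proof}
Suppose that $|ih+jH|$ is nonempty and has no fixed divisor. Intersecting with a general fibre of $\pi$ gives $j\ge0$. Intersecting with a curve in $D$ not contained in the base locus gives $i\ge0$. So $ih+jH$ is nef.

The birational map is an isomorphism in codimension 1, and so identifies $\Pic Y$ with $\Pic X$. By the above, it sends the ample cone of $Y$ into the nef cone of $X$, and hence into its interior. Taking $\mathrm{Proj}$ of the section ring of a common ample class proves the claim.
\end{proof}

\begin{lemma}\label{lem:noniso}
If admissible divisors $X\subset Q_p$ and $X'\subset Q_{p'}$ are isomorphic, then $p'=\pm p$.
\end{lemma}
\begin{proof}
The nef cone of $X$ is spanned by $h$ and $H$, and of these only $H$ is big. So an isomorphism preserves $H$, and also the divisor $D$ contracted by it. As $\overline X$ is a normal complete intersection, the section ring of $H$ is the quotient of $\CC[u_0,\dots,u_n,x,y]$ by the sextic equation of $V$ and an equation of degree $n$. Since $n\ge7$, the isomorphism of section rings lifts to a graded automorphism of the polynomial ring which preserves the sextic up to a scalar. The resulting automorphism of $V$ sends $p$ to $p'$.

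The sextic has no terms linear in $y$ or quadratic in $x$, so the automorphism multiplies $x$ and $y$ by constants. After a weighted rescaling, it fixes $x$, sends $y$ to $\pm y$, and acts on the $u_i$ by a linear map preserving $f_4$ and $f_6$. A general quartic hypersurface in $\PP^n$ has no nontrivial projective automorphism \cite{MM}, so this linear map is a scalar $c$ with $c^4=c^6=1$. The automorphism of $V$ is therefore the identity or $y\mapsto-y$, and it acts on $E$ by $\pm1$.
\end{proof}

\begin{lemma}\label{lem:family}
The tuples $(f_4,f_6,p,X)$ such that $V$ and $E$ are smooth, $p\in E$ has order $n$, and $X\subset Q_p$ is admissible, form an irreducible variety.
\end{lemma}
\begin{proof}
The Weierstrass coefficients of $E$ are two of the coefficients of $(f_4,f_6)$. So the monodromy group of $E[n]$ is $\mathrm{SL}_2(\ZZ/n)$, which is transitive on the points of order $n$. Hence the triples $(f_4,f_6,p)$ form an irreducible variety. Lemma \ref{lem:sections} uses only the smoothness of $V$ and $E$, and shows that the choices of $X$ form an open subset of a projective bundle over this variety.
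\end{proof}

\section{Moduli of sheaves on the fibres}\label{sec:moduli}
Let $\pi:X\to B$ be a flat morphism of smooth projective varieties whose general fibre is a smooth connected curve of genus 1, and put $m=\dim X$. Assume that $K_X$ has degree 0 on every curve in a fibre. Fix a polarisation of degree $n$ on the fibres and an integer $b$ coprime to $n$.

Let $M\to B$ be the relative moduli space of stable sheaves on the fibres with Hilbert polynomial $nt+b$ \cite{Si}. By coprimality, $M$ is projective and carries a universal sheaf \cite[Sec.\ 4.6]{HL}. Over the locus of smooth fibres it is the relative $\Pic^b$. We let $J=J^b(X)\subset M$ be the closure of this open set. It is an integral variety of dimension $m$. Let $\cP$ be the universal sheaf on $J\times X$, and let $\Phi:D^b(J)\to D^b(X)$ be the functor with kernel $\cP$.

\begin{prop}\label{prop:moduli}
Let $X\subset Q_p$ be admissible, fibred over $\PP^{n-1}$ and polarised by $h+H$. Then $J^b(X)$ is smooth and $\Phi$ is an equivalence.
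\end{prop}
\begin{proof}
Let $u\in\PP^{n-1}$. By Lemma \ref{lem:slice} there is a plane $\Pi$ through $u$ such that $\pi^{-1}(\Pi)$ is a smooth 3-fold. Its canonical class is $(n-3)h$, so the fibration $\pi^{-1}(\Pi)\to\Pi$ satisfies the assumptions above. Its relative moduli space has the same fibre over $u$ as $M$, and by Lemma \ref{lem:threefold} this fibre has dimension 1. Therefore $\dim J\times_{\PP^{n-1}}J\le n+1$, and Lemma \ref{lem:BKR} applies.
\end{proof}

The next two lemmas are essentially contained in \cite{BM,BKR}. We include proofs in order to have them in the form we need. We use two consequences of the intersection theorem \cite[Sec.\ 5]{BKR}, for an irreducible variety $Z$ and an object $\cF\in D^b(Z)$.
\begin{itemize}
\item[(I)] Suppose that $\Hom^i(\cF,\cO_z)=0$ for all $z\in Z$ and all $i\notin[i_0,i_0+d]$. If $\cF\ne0$, then its support has codimension $\le d$.
\item[(II)] Suppose that $\cF$ is supported at a point $z$, that $\Hom^i(\cF,\cO_z)=0$ for $i\notin[0,\dim Z]$, and that $\mathcal H^0(\cF)\cong\cO_z$. Then $Z$ is smooth at $z$.
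\end{itemize}

\begin{lemma}\label{lem:BKR}
If $\dim J\times_BJ\le m+1$, then $J$ is smooth and $\Phi$ is an equivalence. If all fibres of $J\to B$ have dimension 1, then moreover $J=M$ as sets.
\end{lemma}
\begin{proof}
Tensoring by $\omega_X$ is an automorphism of $M$ which fixes a dense subset of $J$. Hence
\begin{equation}\label{eq:omega}
\cP_t\otimes\omega_X\cong\cP_t\qquad\text{for all }t\in J.
\end{equation}
Since $\cP$ is flat over $J$ and $X$ is smooth, $\cP$ is perfect, and $\Phi$ has a left adjoint $\Psi$ with kernel $\cP^\vee\otimes\omega_X[m]$. The kernel $\mathcal K\in D^b(J\times J)$ of $\Psi\Phi$ satisfies
\[
\Hom^i(\mathcal K,\cO_{(t,t')})=\Hom^i(\Psi\Phi\cO_t,\cO_{t'})=\Ext^i_X(\cP_t,\cP_{t'}).
\]
Let $t\ne t'$. By stability, Serre duality and \eqref{eq:omega}, this space vanishes unless $1\le i\le m-1$. It also vanishes off $J\times_BJ$, which has codimension $\ge m-1$. By (I), $\mathcal K$ is supported on the diagonal.

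Now complete the counit to a triangle $\mathcal C\to\Psi\Phi\cO_t\to\cO_t$. The map $\Hom^i(\cO_t,\cO_t)\to\Ext^i_X(\cP_t,\cP_t)$ is bijective for $i=0$. For $i=1$ it is the Kodaira--Spencer map, and it is injective. Indeed, a first order family which is trivial as a family of sheaves on $X$ lies scheme-theoretically in one fibre, and so defines a constant map to the fine moduli space $M$. It follows that $\Hom^i(\mathcal C,\cO_t)=0$ for $i\le0$, so that $\mathcal H^0(\Psi\Phi\cO_t)\cong\cO_t$. By (II), $J$ is smooth. The sheaves $\cP_t$ are simple, pairwise orthogonal and satisfy \eqref{eq:omega}, so $\Phi$ is an equivalence by \cite[Thm.\ 1.1]{Br}.

Finally, assume that the fibres of $J$ are curves, and let $\cF$ be a point of $M\setminus J$. As above, $\Hom^i(\Psi\cF,\cO_t)=\Ext^i_X(\cF,\cP_t)$ vanishes unless $1\le i\le m-1$ and $t$ lies in one particular fibre. By (I) we get $\Psi\cF=0$, which is impossible since $\Psi$ is an equivalence.
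\end{proof}

\begin{lemma}\label{lem:threefold}
If $m=3$, then all fibres of $M\to B$ have dimension 1.
\end{lemma}
\begin{proof}
Since $J$ is an irreducible 3-fold, its fibres have dimension $\le2$, with equality for at most finitely many. So $\dim J\times_BJ\le4$, hence $J$ is smooth and $\Phi$ is an equivalence.

Suppose that a fibre of $J$ contains a surface $W$, and let $C$ be the intersection of $W$ with a general very ample divisor. On that divisor, $C$ is contracted by a generically finite map to $B$, so $W\cdot C<0$ by the Hodge index theorem. Thus $\chi(\cO_W,\cO_C)\ne0$. But $\Phi\cO_W$ and $\Phi\cO_C$ are supported on a curve in the 3-fold $X$, so $\chi(\Phi\cO_W,\Phi\cO_C)=0$ by Riemann--Roch. This is a contradiction. The fibres of $J$ are therefore curves, and $J=M$ by Lemma \ref{lem:BKR}.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $X\subset Q_p$ be admissible and let $u\in\PP^{n-1}$. If $\Pi$ is a general plane through $u$, then $\pi^{-1}(\Pi)$ is smooth.
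\end{lemma}
\begin{proof}
Away from $C=\pi^{-1}(u)$ this is Kleiman's transversality theorem. At a point $c\in C$, the cokernel of $d\pi_c$ has dimension $\dim T_cC-1$. Now $C$ lies on the surface $R_u$, which has isolated hypersurface singularities. So the cokernel has dimension $\le2$ everywhere, and dimension $\le1$ outside a finite set.

We need $T_u\Pi$ to surject onto each of these cokernels. For a cokernel of dimension 1 this excludes a set of planes of codimension 2, and for a cokernel of dimension 2 it excludes a set of codimension 1. As $C$ is a curve, a general plane is not excluded.
\end{proof}

\section{Fourier--Mukai transforms of Halphen surfaces}\label{sec:halphen}
Fix $a,b$ with $ab\equiv1\pmod n$. Let $k=\CC(\PP^{n-1})$, and let $S$ be the surface \eqref{eq:Su} at the generic point, normalised by $w=u_1$. It is a smooth del Pezzo surface of degree 1 over $k$, containing the constant curve $E$. Let $R=\Bl_pS$ and $R_a=\Bl_{ap}S$. Choosing sections $s$ on $Q_p$ and $s_a$ on $Q_{ap}$ as in Lemma \ref{lem:sections}, we get genus 1 fibrations
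\[
z=s/u_1^n:R\to\PP^1_k,\qquad z_a=s_a/u_1^n:R_a\to\PP^1_k .
\]
The generic fibre of the divisor $\{s=g\}$ over $\PP^{n-1}$ is the fibre of $R$ at $z=g/u_1^n$.

\begin{prop}\label{prop:birational}
The sections $s$ and $s_a$ can be chosen so that, for general $g\in\CC[u_1,\dots,u_n]_n$, the divisors $X=\{s=g\}\subset Q_p$ and $X_a=\{s_a=g\}\subset Q_{ap}$ are admissible, and $J^b(X)$ is birational to $X_a$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:duality} there is an isomorphism $J^b(R)\cong R_a$ over $k$, covering a map $z_a=\lambda z+\mu$ with $\lambda\in k^\times$ and $\mu\in k$. This map sends the critical values of $R$ onto those of $R_a$. By Lemma \ref{lem:discriminant}, the finite critical values are given by squarefree polynomials
\[
s^d+\sum_{i=1}^d\delta_is^{d-i}\qquad\text{and}\qquad s_a^d+\sum_{i=1}^d\delta'_is_a^{d-i},
\]
where $\delta_i,\delta_i'\in\CC[u_1,\dots,u_n]_{ni}$. Adding forms of degree $n$ to $s$ and $s_a$, we may assume that $\delta_1=\delta_1'=0$. Then $\mu=0$ and $\delta_i'=\lambda^i\delta_i$ for all $i$.

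If $\lambda$ is not constant, it vanishes along a prime divisor of $\PP^{n-1}$. Then all the $\delta'_i$ vanish along this divisor, which contradicts the last claim of Lemma \ref{lem:discriminant}. So $\lambda\in\CC^\times$, and after rescaling $s_a$ we have $z_a=z$. For general $g$, both $X$ and $X_a$ are admissible by Proposition \ref{prop:geometry}. Restricting $J^b(R)\cong R_a$ to $z=g/u_1^n$ identifies the generic fibres of $J^b(X)$ and $X_a$.
\end{proof}

\subsection{Periods}
Let $\Lambda=K_S^\perp\subset\Pic S_{\bar k}$, a negative definite $E_8$ lattice. The \emph{periods} of $S$ are the restrictions $\alpha|_E\in\Pic^0E_{\bar k}$ for $\alpha\in\Lambda$. As $V$ is general, we have
\begin{equation}\label{eq:generic}
n\alpha|_E\ne0\qquad\text{for every $\alpha\in\Lambda$ with }\alpha^2=-2.
\end{equation}
Indeed, this is an open condition on smooth del Pezzo surfaces of degree 1 with a smooth anticanonical curve. It holds for the blowup of 8 general points on a plane cubic, and every such pair has a Weierstrass equation as in \eqref{eq:Su}.

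Put $T=J^b(R)$. The surface $T$ and the universal sheaf $\cP$ are defined over $k$. In the next two lemmas we work over $\bar k$, and note that every construction is Galois equivariant. By Lemma \ref{lem:BKR}, $T$ is smooth, it contains every point of $M$, and $\Phi$ is an equivalence. The functor $\Theta:D^b(R)\to D^b(T)$ with the same kernel $\cP$ is then an equivalence too \cite[Ch.\ 7]{Hu}.

\begin{lemma}\label{lem:multiple}
The surface $T$ is rational. Its fibre at $\infty$ is $nE'$, where $E'\cong\Pic^bE$ and $E'\sim-K_T$. Over $\mathbb A^1$, the fibrations $T$ and $R$ are \'etale locally isomorphic.
\end{lemma}
\begin{proof}
The numbers $h^0(jK)$ for $j\in\ZZ$, and the dimensions of the even and odd cohomology, are derived invariants \cite[Chs.\ 5, 6]{Hu}. So $T$ is rational by Castelnuovo's criterion, and $K_T^2=0$. Hence $T\to\PP^1$ is relatively minimal. By the canonical bundle formula it has at most one multiple fibre $n'E'$, and $-K_T\sim E'$. Here $n'$ is the least $j>0$ with $h^0(-jK_T)=2$, so $n'=n$.

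A $(-2)$-curve on $R$ would be disjoint from $E$ and have class $\alpha+jK_R$ with $\alpha\in\Lambda$ and $\alpha^2=-2$. This is excluded by \eqref{eq:generic}. So the fibres of $R$ over $\mathbb A^1$ are integral curves of arithmetic genus 1. Such a family is \'etale locally isomorphic to its compactified Jacobians \cite{AK}. This proves the last claim, and shows that the multiple fibre of $T$ lies over $\infty$.

Let $t\in T$ lie over $\infty$. The canonical map $\cP_t\to\cP_t(E)$ is not an isomorphism, since its $n$-th iterate is 0. Its source and target are isomorphic simple sheaves by \eqref{eq:omega}, so it vanishes. Thus $\cP_t$ is a stable bundle on $E$, of rank $n$ and degree $b$. Conversely, each such bundle is a point of $M$, hence of $T$. By Atiyah's classification \cite{At}, the determinant is a bijective morphism from the reduced fibre of $T$ at $\infty$ to $\Pic^bE$. It is therefore an isomorphism, and this reduced fibre is $E'$.
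\end{proof}

Since $E'$ is reduced, the proof shows that $\cP|_{E'\times R}$ is the pushforward of a vector bundle $\cV$ on $E'\times E$, and that $\det\cV$ is a Poincar\'e bundle. So there is an isomorphism of elliptic curves
\[
\theta:\Pic^0E\to\Pic^0E',\qquad \cO(q-o)\mapsto\det\cV|_{E'\times q}\otimes(\det\cV|_{E'\times o})^{-1}.
\]

\begin{lemma}\label{lem:periods}
There is a Galois equivariant isometric embedding $\iota:\Lambda\to\Pic T$ such that
\[
\iota(\alpha)|_{E'}=\theta(\alpha|_E)\qquad\text{for all }\alpha\in\Lambda.
\]
Furthermore, $\cO_T(bE')|_{E'}=\theta(\cO_R(E)|_E)$.
\end{lemma}
\begin{proof}
Let $\xi\in K_0(R)$ have rank 0 and $c_1(\xi)\cdot E=0$. Writing $c_1(\xi)|_E=\cO(q-o)$, we have $\xi|_E=[\cO_q]-[\cO_o]$ in $K_0(E)$. By base change,
\[
(\Theta\xi)|_{E'}=[\cV|_{E'\times q}]-[\cV|_{E'\times o}].
\]
Hence $\Theta\xi$ has rank 0, and
\begin{equation}\label{eq:restriction}
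c_1(\Theta\xi)|_{E'}=\theta(c_1(\xi)|_E).
\end{equation}

As $R$ is rational, the map $(\mathrm{rk},c_1,\chi):K_0(R)\to\ZZ\oplus\Pic R\oplus\ZZ$ is an isomorphism. Let $\xi_\alpha$ correspond to $(0,\alpha,0)$, and put $\iota(\alpha)=c_1(\Theta\xi_\alpha)$. This is Galois equivariant because $\cP$ is defined over $k$. For classes of rank 0 we have $\chi(\xi,\xi')=-c_1(\xi)\cdot c_1(\xi')$, and $\Theta$ preserves $\chi$, so $\iota$ is an isometry. The first formula is \eqref{eq:restriction}.

For the second, let $F\subset R$ and $F'\subset T$ be corresponding smooth fibres. Then $\Theta\cO_F=\Theta\cO_R\otimes\cO_{F'}$, and $\Theta\cO_R$ has rank $\chi(\cP_t)=b$. So $c_1(\Theta\cO_F)=bF'=bnE'$. Since $[\cO_F]=n[\cO_E]$ and $\Pic T$ is torsion free, we get $c_1(\Theta\cO_E)=bE'$. Now apply \eqref{eq:restriction} to $\xi=[\cO_E]$.
\end{proof}

\begin{lemma}\label{lem:duality}
There is an isomorphism $T\cong R_a$ over $k$. It covers an automorphism of $\PP^1_k$ which fixes $\infty$ and sends the critical values of $R$ onto those of $R_a$.
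\end{lemma}
\begin{proof}
We first contract a curve on $T$. Since $\Lambda$ is unimodular, so is the rank 2 lattice $\iota(\Lambda)^\perp\subset\Pic T_{\bar k}$. It contains the primitive isotropic class $K_T$, so it has a basis $K_T,e$ with $K_T\cdot e=-1$. Then $e^2$ is odd, and there is a unique way of adding a multiple of $K_T$ to $e$ so that $e^2=-1$. The resulting class $e$ is Galois invariant.

We have $K_T^\perp=\iota(\Lambda)\oplus\ZZ K_T$. By \eqref{eq:generic} and Lemma \ref{lem:periods}, no class of square $-2$ in this lattice is trivial on $E'$. So $T_{\bar k}$ has no $(-2)$-curves, and all its fibres are irreducible. By Riemann--Roch $e$ is effective, and as $e\cdot E'=1$ we can write $e=C+jE'$, with $C$ an irreducible curve and $j\ge0$. Adjunction gives $-1\le C^2=-1-2j$, so $e$ is the class of a $(-1)$-curve. This curve is defined over $k$. Contracting it gives $T=\Bl_{p'}S'$, where $S'$ is a del Pezzo surface of degree 1 over $k$, the point $p'$ lies on the anticanonical curve $E'$, and $K_{S'}^\perp=\iota(\Lambda)$.

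Take the base point $o'$ of $|-K_{S'}|$ as the origin of $E'$, and let $\psi:E\to E'$ be the isomorphism of elliptic curves with $\psi_*=\theta$. We have $\cO_R(E)|_E=\cO(o-p)$ and $\cO_T(E')|_{E'}=\cO(o'-p')$. So $np'=0$ by Lemma \ref{lem:multiple}, and $bp'=\psi(p)$ by Lemma \ref{lem:periods}. Therefore $p'=\psi(ap)$.

Next we extend $\psi$ to the surfaces. Extend $\iota$ to an isometry $\Pic S_{\bar k}\to\Pic S'_{\bar k}$ by $K_S\mapsto K_{S'}$. Then $\iota(c)|_{E'}=\psi_*(c|_E)$ for every class $c$. Choose a blowdown $S_{\bar k}\to\PP^2$, with line class $l$ and exceptional classes $e_1,\dots,e_8$. Since $S'$ is del Pezzo, the $\iota(e_i)$ are classes of disjoint $(-1)$-curves, and they define a blowdown $S'_{\bar k}\to\PP^2$ with line class $\iota(l)$. The curves $E$ and $E'$ are embedded in these planes by $l|_E$ and $\psi_*(l|_E)$, and the points blown up are $e_i|_E$ and $\psi(e_i|_E)$. So $\psi$ extends uniquely to an isomorphism of the planes, and this lifts to an isomorphism $S_{\bar k}\to S'_{\bar k}$.

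This is the only isomorphism which induces both $\iota$ and $\psi$. It is therefore Galois invariant, and descends to $k$. It sends $ap$ to $p'$, so it lifts to $R_a\cong T$. Any such isomorphism preserves the pencil $|-nK|$ and its multiple member. Finally, $R$ and $T$ have the same critical values by Lemma \ref{lem:multiple}.
\end{proof}

\subsection{The discriminant}
We return to the map $\rho:Q_p\to\PP(1^n,n)$, for any $p$ of order $n$. Let $\Sigma\subset N$ be its set of critical values in $N$.

\begin{lemma}\label{lem:discriminant}
The set $\Sigma$ is finite over $\PP^{n-1}$. Its divisorial part is defined by a squarefree weighted homogeneous polynomial $\Delta\in\CC[u_1,\dots,u_n,s]$ which is monic in $s$. For $u$ outside a subset of $\PP^{n-1}$ of codimension $\ge2$, the polynomial $\Delta(u,s)$ has at least two distinct roots.
\end{lemma}
\begin{proof}
Near a point of $E$, choose an analytic $n$-th root $\sigma$ of $s$. The functions $u_i/\sigma$, $1\le i\le n$, define a submersion to $\CC^n$, and $\rho$ is its composition with the quotient map $\CC^n\to\CC^n/\mu_n$. So $\rho$ is smooth on $U\setminus E$ for a neighbourhood $U$ of $E$. Hence $\Sigma$ is closed in $\PP(1^n,n)$ and misses the vertex, which gives the first two claims.

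The Weierstrass surface $S_u$ has only rational double points, unless the two binary forms in \eqref{eq:Su} are multiples of the fourth and sixth powers of one linear form. Such pairs form a 3-dimensional subset of the 12-dimensional space of pairs of binary forms. As $V$ is general, the corresponding $u$ form a subset of codimension $\ge9$, possibly empty. For any other $u$, the minimal resolution of $R_u$ is a relatively minimal rational genus 1 surface, and has Euler number 12.

Suppose that for such a $u$ the polynomial $\Delta(u,s)$ has at most one root. The local system $R^1\rho_*\ZZ$ on $N\setminus\Sigma$ extends to $N\setminus\{\Delta=0\}$, since these sets differ in codimension $\ge2$. The fundamental group of $N_u\setminus\{\Delta=0\}$ is generated by a loop around $\infty$. Its monodromy is trivial, because the fibre $nE$ has smooth reduction. So every fibre of the resolution of $R_u$ has trivial monodromy, and by Kodaira's classification is a multiple of a smooth curve. The Euler number is then 0, a contradiction.
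\end{proof}

\section{Hodge structures}
\begin{prop}\label{prop:hodge}
Let $n$ be odd, and let $X\subset Q_p$ and $X'\subset Q_{p'}$ be admissible. An equivalence $D^b(X)\cong D^b(X')$ induces an isomorphism of polarised Hodge structures
\[
H^n(X,\ZZ)/\mathrm{torsion}\cong H^n(X',\ZZ)/\mathrm{torsion}.
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:topology} and Poincar\'e duality, $H^n(X,\ZZ)$ is the only cohomology group of $X$ of odd degree, and $H^i(X,\ZZ)$ is torsion free for $i\ge n+2$. In particular all of $H^n(X,\QQ)$ is primitive. The differentials of the Atiyah--Hirzebruch spectral sequence have torsion image, so they vanish on $H^n(X,\ZZ)$. It follows that the Mukai vector, which here equals the Chern character, maps $K^1_{\mathrm{top}}(X)$ onto the lattice
\[
H^n(X,\ZZ)/\mathrm{torsion}\subset H^{\mathrm{odd}}(X,\QQ).
\]
The same holds for $X'$.

An equivalence induces isomorphisms on $K^1_{\mathrm{top}}$ and on $H^{\mathrm{odd}}(-,\QQ)$ which are compatible with the Mukai vector \cite[Sec.\ 2]{AT}. So it identifies the two lattices. It also preserves the Mukai pairing and the grading of $\bigoplus H^{i,j}$ by $i-j$ \cite[Sec.\ 5.2]{Hu}. On $H^n$, these are a fixed multiple of the intersection pairing and the Hodge decomposition.
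\end{proof}

\section{Fundamental groups}\label{sec:pi1}
We now prove Theorem \ref{thm:pi1}, with new notation. Let $\ell\ge5$ be prime, let $E$ be an elliptic curve, and let $S=E\times\PP^1$. Summing in $E$ and projecting to $\PP^1$ define a morphism
\[
\Sym^\ell S\to E\times\Sym^\ell\PP^1=E\times\PP^\ell .
\]
Let $\Pi\subset\PP^\ell$ be a general linear subspace of codimension 2, and let $X$ be the preimage of $0\times\Pi$ in the Hilbert scheme $S^{[\ell]}$. The preimage of $0\times\Pi$ in $S^\ell$ is $A\times Z$, where $A$ is the kernel of the sum map $E^\ell\to E$ and $Z\subset(\PP^1)^\ell$ is cut out by two divisors of degree $(1,\dots,1)$. By the theorems of Bertini and Lefschetz, $Z$ is a strict Calabi--Yau manifold of dimension $\ell-2$.

The group $\Gamma=E[\ell]$ acts on $S$ by translation, hence on $X$ and on $A$. Theorem \ref{thm:pi1} is the combination of the next two lemmas.

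\begin{lemma}
The variety $X$ is a strict Calabi--Yau manifold of dimension $2\ell-3$, and $\Gamma$ acts freely on it.
\end{lemma}
\begin{proof}
The map $S^{[\ell]}\to E$ is smooth, because translations permute its fibres transitively. So $X$ is smooth of dimension $2\ell-3$ by Bertini's theorem. The canonical bundle of $S^{[\ell]}$ is the pullback of $\cO_{\PP^\ell}(-2)$, so $\omega_X$ is trivial. The Hilbert--Chow morphism has connected fibres, and restricts to a resolution
\[
X\to(A\times Z)/\fS_\ell .
\]
Resolving quotient singularities changes neither $H^*(\cO)$ nor $\pi_1$ \cite[Sec.\ 7]{Ko}.

The representation $H^i(\cO_A)$ of $\fS_\ell$ is the $i$-th exterior power of the standard representation. It is irreducible, is trivial only for $i=0$, and is the sign representation only for $i=\ell-1$. A transposition acts on the volume form of $Z$ by $-1$, so $H^*(\cO_Z)$ is the trivial representation in degree 0 plus the sign representation in degree $\ell-2$. Hence $H^i(\cO_X)=0$ for $0<i<2\ell-3$.

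By Armstrong's theorem \cite{Ar}, $\pi_1((A\times Z)/\fS_\ell)$ is the quotient of $H_1(A,\ZZ)\rtimes\fS_\ell$ by the subgroup generated by the elements with a fixed point on the universal cover of $A\times Z$. The lattice $H_1(A,\ZZ)\subset H_1(E,\ZZ)\otimes\ZZ^\ell$ is spanned by the vectors $v=\gamma\otimes(e_i-e_j)$. Since $Z$ meets every diagonal of $(\PP^1)^\ell$ of codimension 1, both $(ij)$ and $v\cdot(ij)$ have fixed points. These elements generate the whole group, so $X$ is simply connected.

Suppose that a nonzero element of $\Gamma$ fixes a subscheme of $S$ of length $\ell$. Its orbits on $S$ have size $\ell$, so the subscheme is a single orbit, and lies in one fibre of $S\to\PP^1$. Its image in $\PP^\ell$ then lies on the rational normal curve, which $\Pi$ does not meet. So $\Gamma$ acts freely on $X$.
\end{proof}

\begin{lemma}
There is an equivalence $D^b(X)\cong D^b(X/\Gamma)$.
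\end{lemma}
\begin{proof}
By \cite{BKR,Hai}, the structure sheaf of the reduced fibre product of $S^{[\ell]}$ and $S^\ell$ over $\Sym^\ell S$ is the kernel of an equivalence $D^b(S^{[\ell]})\cong D^b_{\fS_\ell}(S^\ell)$. This kernel is $\Gamma$-equivariant, and it is a sheaf on the fibre product over $E\times\PP^\ell$. Both $S^{[\ell]}$ and $S^\ell$ are flat over $E\times\PP^\ell$, as they are smooth and all fibres have dimension $\ell-1$.

A kernel defines an equivalence exactly when the unit and counit morphisms of kernels are isomorphisms. This condition is preserved by base change to $0\times\Pi$, by flatness, and by passing to $\Gamma$-equivariant categories; see \cite{Ku,Pl}. We obtain
\[
D^b(X)\cong D^b_{\fS_\ell}(A\times Z),\qquad D^b(X/\Gamma)\cong D^b_{\fS_\ell}((A/\Gamma)\times Z).
\]

The dual abelian variety $\widehat A$ is the quotient of $E^\ell$ by the diagonal copy of $E$. The natural map $A\to\widehat A$ is $\fS_\ell$-equivariant with kernel $\Gamma$, so $A/\Gamma\cong\widehat A$. The normalised Poincar\'e bundle on $A\times\widehat A$ is $\fS_\ell$-equivariant. By \cite{Pl}, its product with the structure sheaf of the diagonal of $Z$ gives an equivalence $D^b_{\fS_\ell}(A\times Z)\cong D^b_{\fS_\ell}(\widehat A\times Z)$.
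\end{proof}

\end{document}
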